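\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bQ}{\mathbf{Q}}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\slp}{sl}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Growth of Noetherian Nichols Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

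\begin{abstract}
We prove that a noetherian Nichols algebra over an abelian, or more generally a nilpotent, group has finite
Gelfand-Kirillov dimension. The ground field is arbitrary, the Yetter-Drinfeld module need not be semisimple,
and no classification is used. In place of reflections, we work with dominant Lyndon words in the quantum
shuffle algebra and with an ordered factorization by slopes. Over an arbitrary group, we reduce the same
question to modules supported on a single generating conjugacy class.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Summary}\label{ssec:summary}
\

Let $\mathfrak{n}$ be a finite dimensional Lie algebra. The PBW theorem shows at once that $U(\mathfrak{n})$
is noetherian and that it has polynomial growth, that is, finite Gelfand-Kirillov dimension. The same holds
for the positive half of a quantum group of finite type. This leads to the question:
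\begin{equation}\label{eq:question}
  \text{does a noetherian connected graded (braided) Hopf algebra } R \text{ satisfy } \GK R<\infty\,?
\end{equation}
For connected graded algebras in general, Stephenson and Zhang~\cite{SZ} proved that the noetherian property
forces subexponential growth. For connected Hopf algebras, the question appears in~\cite{BG}.
For enveloping algebras it is part of an old problem, on which the main advances are~\cite{SW,AM}.

The basic braided examples are the \emph{Nichols algebras} $\cB(V)$ of Yetter-Drinfeld modules $V$ over a
group $G$. They are the building blocks of pointed Hopf algebras, and we refer to~\cite{A1} for a survey of
their finiteness properties. Those of finite Gelfand-Kirillov dimension have been studied intensively in
characteristic zero: see~\cite{AG} for diagonal braidings, \cite{AAH} for abelian $G$, and~\cite{A2} for
nilpotent $G$. On the noetherian side, Jia and Zhang~\cite{JZ} recently proved that noetherian connected braided
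Hopf algebras are finitely generated.

When $V$ is semisimple, one can attack~\eqref{eq:question} through the Weyl groupoid, because an infinite
reduced word produces an infinite chain of coideal subalgebras~\cite{HS1}. However, already for abelian $G$
the module $V$ may contain Jordan blocks and the pale blocks of~\cite{AAH}, and the reflection theory of
simple modules does not apply to these. Our main result, Theorem~\ref{thm:main-2},
answers~\eqref{eq:question} for all such Nichols algebras:

\begin{theorem*}
Let $V$ be a Yetter-Drinfeld module over a nilpotent group, over an arbitrary field.
If $\cB(V)$ is left or right noetherian, then $\GK\cB(V)<\infty$.
\end{theorem*}

The proof passes through a result that holds over every group and does not need the Nichols property,
Theorem~\ref{thm:main-1}. It states that if a noetherian graded Hopf algebra is generated by
$V_1\oplus\dots\oplus V_\theta$ and is graded accordingly by $\BN^\theta$, then it has polynomial growth as soon as the
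subalgebras generated by the individual $V_i$ do. In particular, \eqref{eq:question} has a positive answer
for all $\BN^\theta$-graded pre-Nichols algebras of diagonal type. We do not settle~\eqref{eq:question} for
Nichols algebras over all groups. Corollary~\ref{cor:reduction} isolates the case that remains.

The method comes from the work of Martin and Tsymbaliuk~\cite{MT} on two-parameter quantum groups, which
builds on~\cite{Kh,Ro,L,CHW}. Having no braid group action at their disposal, they embed the algebra into a
shuffle algebra, order it by dominant Lyndon words, and control the resulting pieces through the coproduct
and a bilinear form. We use this scheme twice.

First, if $V$ is a Jordan block, then the dominant Lyndon words index a chain of coideal subalgebras of
$\cB(V)$. The noetherian property forbids infinite ascending sequences of such words. The pairing with
$\cB(V^*)\simeq\cB(V)$ then forbids infinite descending ones, so only finitely many words occur.

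Second, a general $V$ need not be self-dual, and for $V=V_1\oplus V_2$ we replace the lexicographical order
by the order of slopes. Only finitely many slopes occur. For each slope other than the two extreme ones, the
coproduct provides finitely many ``root vectors'' with a straightening law. This step, carried out in
Section~\ref{sec:slopes}, is the main new ingredient.

Several other tools are borrowed. The results of Subsection~\ref{ssec:freeness} are graded versions of a
theorem of Masuoka~\cite{M}, see also~\cite[Chapter 6]{HS2}. Lyndon bases for triangular braidings are due to
Ufer~\cite{U}. Factorization by slopes goes back to Reineke~\cite{Rei} for Hall algebras and to
Negu\c{t}~\cite{N} for shuffle algebras. Our straightening law is modeled on the normalizing sequences of
quantum minors, cf.~\cite{Y}.

Noetherian pointed Hopf algebras are also the subject of the recent preprint~\cite{AHV}, with which we have
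not been able to make a detailed comparison. Nothing from it is used below, and we claim no priority
for Nichols algebras of diagonal type.

\subsection{Outline}\label{ssec:outline}
\

\noindent
The paper is organized as follows:
\begin{itemize}[leftmargin=0.5cm]
\item[$\bullet$]
In Section~\ref{sec:notation}, we fix our conventions on graded Hopf algebras and Nichols algebras.
\item[$\bullet$]
In Section~\ref{sec:coideal}, we relate coideal subalgebras to one-sided ideals and derive two chain conditions,
see Proposition~\ref{prop:chains}.
\item[$\bullet$]
In Section~\ref{sec:shuffle}, we attach coideal subalgebras to Lyndon words and treat Jordan blocks,
see Theorem~\ref{thm:finite-lyndon} and Corollary~\ref{cor:block}.
\item[$\bullet$]
In Section~\ref{sec:slopes}, we decompose a bigraded algebra by slopes and bound the growth of each interior
slope, see Proposition~\ref{prop:slopes} and Theorem~\ref{thm:interior}.
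\item[$\bullet$]
In Section~\ref{sec:main}, we assemble these results into Theorems~\ref{thm:main-1} and~\ref{thm:main-2}
and record some consequences.
\end{itemize}

\section{Notations and Definitions}\label{sec:notation}

This Section collects standard material, all of which can be found in~\cite{HS2}.
Throughout, $\kk$ is a field, $G$ is a group, and $\BN=\BZ_{\geq 0}$.

\subsection{Graded Hopf algebras}
\

Let $\cY$ be the category of \textbf{Yetter-Drinfeld modules} over $\kk G$. Its objects are $G$-modules
$V=\bigoplus_{g\in G}V_g$ with $h\cdot V_g=V_{hgh^{-1}}$, and $\supp V=\{g \mid V_g\neq0\}$.
We write $g_x$ for the $G$-degree of a $G$-homogeneous element $x$. The braiding is
$c(x\otimes y)=g_x\cdot y\otimes x$.

By a \textbf{graded Hopf algebra} we mean an $\BN$-graded Hopf algebra $R=\bigoplus_n R_n$ in $\cY$ with
$R_0=\kk$ and all $\dim R_n<\infty$. Its coproduct is an algebra map for the product
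$(x\otimes x')(y\otimes y')=x(g_{x'}\cdot y)\otimes x'y'$ on $R\otimes R$.
For a graded space $X$, we set $X^+=\bigoplus_{n>0}X_n$ and $h_X(t)=\sum_n \dim X_n\, t^n$.
Inequalities between series are meant coefficientwise.

A \textbf{subobject} of $R$ is an $\BN$-graded Yetter-Drinfeld submodule. In
Sections~\ref{sec:coideal}--\ref{sec:slopes}, \emph{all ideals, coideals and coideal subalgebras are understood to
be subobjects}. A subalgebra $K$ is a \textbf{right coideal subalgebra} if $\Delta(K)\subseteq K\otimes R$, and a
\textbf{left coideal subalgebra} if $\Delta(K)\subseteq R\otimes K$.

The antipode $S$ is bijective. It satisfies $S(XY)=S(Y)S(X)$ for subobjects $X,Y$, as well as
$\Delta S=c\,(S\otimes S)\Delta$. Hence $S$ interchanges left and right ideals, and it interchanges left and
right coideal subalgebras. We call $R$ \textbf{noetherian} if it is left or right noetherian as a $\kk$-algebra.
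In either case, by the above, the ascending chain condition holds both for left ideals and for right ideals
that are subobjects.

The graded dual $R^*$ is again a graded Hopf algebra, with
\begin{equation}\label{eq:pairing}
  \langle \xi\eta,x\rangle=\sum\langle\xi,x_{(2)}\rangle\langle\eta,x_{(1)}\rangle,\qquad
  \langle \xi,xy\rangle=\sum\langle\xi_{(2)},x\rangle\langle\xi_{(1)},y\rangle .
\end{equation}
Here $G$ acts contragrediently, and the dual of a space of $G$-degree $g$ has $G$-degree $g^{-1}$.

\subsection{Nichols algebras}
\

A \textbf{pre-Nichols algebra} of a finite dimensional $V\in\cY$ is a graded Hopf algebra $R$ generated by $R_1=V$.
For such $R$, the condition $\GK R<\infty$ means that $\dim R_n$ is bounded by a polynomial in $n$.
We say that $R$ is \textbf{compatible} with a decomposition $V=V_1\oplus\dots\oplus V_\theta$ in $\cY$ if it is an
$\BN^\theta$-graded Hopf algebra with $V_i$ placed in the degree of the $i$-th basis vector.
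In this case, the subalgebra $R(V_i)$ generated by $V_i$ is a pre-Nichols algebra of $V_i$. It is also a
quotient algebra of $R$, so it is noetherian whenever $R$ is.

The \textbf{Nichols algebra} $\cB(V)$ is the pre-Nichols algebra whose primitive elements all lie in $V$.
It is defined for infinite dimensional $V$ as well, but then it is not noetherian. We shall use
the following facts:
\begin{itemize}[leftmargin=0.5cm]
\item[$\bullet$] as a graded algebra, $\cB(V)$ depends only on the braided vector space $(V,c)$, and its formation
commutes with field extensions;
\item[$\bullet$] $\cB(V)$ is compatible with every decomposition of $V$, and $\cB(V)(V_i)=\cB(V_i)$;
\item[$\bullet$] $\cB(V)^*\simeq\cB(V^*)$.
\end{itemize}

\section{Coideal Subalgebras and Duality}\label{sec:coideal}

In this Section, $R$ is any graded Hopf algebra. We translate between coideal subalgebras and one-sided ideals,
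which is how the noetherian hypothesis enters all later arguments.

\subsection{Freeness}\label{ssec:freeness}
\

\begin{lemma}\label{lem:free}
(1) If $K$ is a right coideal subalgebra, then $R$ is a free left $K$-module. In particular,
\begin{equation}\label{eq:free}
  h_R=h_K\cdot h_{R/K^+R}\qquad\text{and}\qquad K^+/(K^+)^2\simeq K^+R/K^+R^+ .
\end{equation}

\noindent
(2) If $K$ is a left coideal subalgebra, then $h_R=h_K\cdot h_{R/RK^+}$.
\end{lemma}

\begin{proof}
Let $\pi\colon R\to R/K^+R$ be the projection, and let $X$ be a graded complement to $K^+R$ in $R$.
The multiplication $K\otimes X\to R$ is onto, by induction on the degree.
For $G$-homogeneous $k\in K$ we have $\Delta(k)\in 1\otimes k+K^+\otimes R$, and therefore
\[
  (\pi\otimes\id)\Delta(kx)=\sum\pi(g_k\cdot x_{(1)})\otimes kx_{(2)}\qquad\text{for all}\quad x\in R.
\]
Suppose that $\sum_{i\leq d}u_i$, with $u_i\in K\otimes X_i$, multiplies to zero. Apply $(\pi\otimes\id)\Delta$
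and take the component whose first factor has degree $d$. We obtain $c\big((\id\otimes\pi)(u_d)\big)=0$, where
$c$ is the braiding of $K$ with $R/K^+R$. As $c$ is bijective and $\pi|_X$ is injective, $u_d=0$.
Hence $K\otimes X\simeq R$.

It follows that $K^+R\simeq K^+\otimes_KR$, and tensoring over $R$ with $\kk$ gives the isomorphism
in~\eqref{eq:free}. Part (2) is obtained from part (1) by applying $S$.
\end{proof}

Let $I$ be a right ideal and a coideal of $R$, so that $I\subseteq R^+$ and
$\Delta(I)\subseteq I\otimes R+R\otimes I$. By~\eqref{eq:pairing}, its annihilator $I^\perp$ is a left coideal
subalgebra of $R^*$. An example of such an ideal is $I=K^+R$ for a right coideal subalgebra $K$.
There are no other examples:

\begin{lemma}\label{lem:correspondence}
For $I$ as above, $K=\{x\in R\mid\Delta(x)\in1\otimes x+I\otimes R\}$ is a right coideal subalgebra, and $K^+R=I$.
\end{lemma}

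\begin{proof}
Since $I$ is a $G$-stable right ideal, $K$ is a subalgebra. By~\eqref{eq:pairing}, $K$ is the annihilator of
the left ideal $R^*(I^\perp)^+$, so it is a right coideal. Lemma~\ref{lem:free}(2), applied to
$I^\perp\subseteq R^*$, now reads $h_R=h_{R/I}\cdot h_K$. Comparing with~\eqref{eq:free}, we find $h_{R/I}=h_{R/K^+R}$.
Applying the counit to the second tensor factor in the definition of $K$ gives $K^+\subseteq I$.
Thus $K^+R\subseteq I$, and equality follows.
\end{proof}

\subsection{Chain conditions}
\

\begin{prop}\label{prop:chains}
(1) If $R$ is noetherian, then its right coideal subalgebras satisfy the ascending chain condition,
and so do its left coideal subalgebras.

\noindent
(2) If $R^*$ is noetherian, then the right coideal subalgebras of $R$ satisfy the descending chain condition.
\end{prop}

\begin{proof}
If $K\subsetneq K'$ are right coideal subalgebras, then $K^+R\subsetneq (K')^+R$ by~\eqref{eq:free}.
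This proves (1) for right coideal subalgebras, and $S$ transfers the statement to left ones.
It also shows that $K\mapsto(K^+R)^\perp$ turns a strictly descending chain in $R$ into a strictly ascending
chain of left coideal subalgebras of $R^*$. Thus (2) follows from (1) for $R^*$.
\end{proof}

\section{Shuffle Algebras}\label{sec:shuffle}

In this Section, we assume that $V$ is \textbf{triangular}, meaning that it has a $G$-homogeneous basis
$x_1,\dots,x_m$ such that
\begin{equation}\label{eq:triangular}
  g\cdot x_i\in\kk x_1+\dots+\kk x_i\qquad\text{for all}\quad g\in G,\ 1\leq i\leq m.
\end{equation}
Our terminology follows~\cite[\S\S4--5]{MT} and~\cite{L}.

\subsection{Dominant and Lyndon words}
\

Let $\cW$ be the set of words in the alphabet $1<\dots<m$. We order it lexicographically, a proper prefix
being smaller than the word itself. A nonempty word is \textbf{Lyndon} if it is smaller than each of its
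proper nonempty suffixes. We need two classical facts:
\begin{itemize}[leftmargin=0.5cm]
\item[$\bullet$] every word is uniquely a product $\ell_1\cdots\ell_k$ of Lyndon words $\ell_1\geq\dots\geq\ell_k$,
called its \textbf{canonical factorization};
\item[$\bullet$] for Lyndon words $\ell_1\geq\dots\geq\ell_k$, the largest of all shuffles of $\ell_1,\dots,\ell_k$ is the
concatenation $\ell_1\cdots\ell_k$, see~\cite[Theorem 6.1]{Reu}.
\end{itemize}

We identify $i_1\cdots i_n\in\cW$ with $x_{i_1}\otimes\dots\otimes x_{i_n}$. The \textbf{quantum shuffle algebra} is the
graded Hopf algebra $\cF=\bigoplus_nV^{\otimes n}$ with coproduct $\Delta(w)=\sum_{w=uv}u\otimes v$.
The product $u*v$ is a sum over all shuffles of $u$ and $v$, in which each letter of $v$ is acted upon by
the $G$-degrees of the letters of $u$ that it overtakes. The Nichols algebra $\cB(V)$ is the subalgebra of
$\cF$ generated by $V$, see~\cite{Ro}. By~\eqref{eq:triangular},
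\begin{equation}\label{eq:lowering}
  u*v\ \text{ is a linear combination of words obtained from shuffles of $u$ and $v$ by weakly lowering letters.}
\end{equation}

For a nonzero $x\in\cF_n$, let $\max(x)$ be the largest word occurring in $x$. A word is \textbf{dominant} if it
equals $\max(x)$ for a homogeneous $x\in\cB(V)$. Let $\cL^+$ be the set of dominant Lyndon words.

\begin{lemma}\label{lem:dominant}
Every factor of a dominant word is dominant. Consequently,
$h_{\cB(V)}\leq\prod_{\ell\in\cL^+}(1-t^{|\ell|})^{-1}$, where $|\ell|$ is the length of $\ell$.
\end{lemma}

\begin{proof}
Let $\max(x)=uv$ with $x\in\cB(V)_n$ and $|u|=i$. As $\cB(V)$ is a subcoalgebra of $\cF$, the tensor $x$ lies in
$\cB(V)_i\otimes\cB(V)_{n-i}$. Extracting the coefficient of $u$ in the first factor yields an element of
$\cB(V)_{n-i}$ with largest word $v$. Extracting the coefficient of $v$ in the second factor yields an element of
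$\cB(V)_i$ with largest word $u$. This proves the first claim.

By Gaussian elimination, $\dim\cB(V)_n$ is the number of dominant words of length $n$. Each of these is a
non-increasing product of elements of $\cL^+$, which gives the second claim.
\end{proof}

\subsection{Coideal subalgebras attached to Lyndon words}
\

For a Lyndon word $\ell$, let $\cF_{<\ell}$ be the span of all words $w<\ell$, including the empty word.

\begin{lemma}\label{lem:lyndon-coideal}
The space $\cF_{<\ell}$ is a right coideal subalgebra of $\cF$.
\end{lemma}

\begin{proof}
Passing to a prefix or lowering letters does not increase a word. Hence $\cF_{<\ell}$ is a right coideal,
and it is a subobject by~\eqref{eq:triangular}. In view of~\eqref{eq:lowering}, it remains to check that every shuffle of two
words $u,v<\ell$ is smaller than $\ell$.

Let $w=\ell_1\cdots\ell_k$ be the canonical factorization of a nonempty word. We claim that
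\begin{equation}\label{eq:first-factor}
  w<\ell\quad\Longleftrightarrow\quad\ell_1<\ell .
\end{equation}
One direction follows from $\ell_1\leq w$. For the other, which is also implicit in~\cite[\S5.2]{MT}, suppose that
$\ell_1<\ell\leq w$. Write $\ell=\ell_1\cdots\ell_j\,y$ with $j\geq0$ maximal. If $y$ is empty, then
$\ell\leq\ell_j\leq\ell_1$, which is absurd. Otherwise $j<k$ and $y\leq\ell_{j+1}\cdots\ell_k$. Since $\ell_{j+1}$ is not a prefix of
$y$, we get $y<\ell_{j+1}$. Then $\ell\leq y<\ell_1$, which is absurd again.

By~\eqref{eq:first-factor}, all canonical factors of $u$ and of $v$ are smaller than $\ell$. A shuffle of $u$ and $v$ is
a shuffle of these factors, so it does not exceed their non-increasing concatenation.
That concatenation is smaller than $\ell$, by~\eqref{eq:first-factor} once more.
\end{proof}

\begin{theorem}\label{thm:finite-lyndon}
Let $V$ be triangular. If both $\cB(V)$ and $\cB(V^*)$ are noetherian, then $\cL^+$ is finite,
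and $\GK\cB(V)\leq|\cL^+|$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:lyndon-coideal}, $K_\ell=\cB(V)\cap\cF_{<\ell}$ is a right coideal subalgebra of $\cB(V)$.
Let $\ell<\ell'$ belong to $\cL^+$. A homogeneous $x\in\cB(V)$ with $\max(x)=\ell$ lies in $K_{\ell'}$ but not in $K_\ell$,
so $K_\ell\subsetneq K_{\ell'}$. By Proposition~\ref{prop:chains}, the totally ordered set $\cL^+$ contains no infinite
strictly monotone sequence. It is therefore finite, and Lemma~\ref{lem:dominant} gives the bound.
\end{proof}

\begin{cor}\label{cor:block}
Let $G=\langle g\rangle$ and $V=V_g$, and assume that $g$ acts on $V$ by a single Jordan block.
If $\cB(V)$ is noetherian, then $\GK\cB(V)<\infty$.
\end{cor}

\begin{proof}
The module $V$ is triangular. Its dual $V^*$ has $G$-degree $g^{-1}$, and $g^{-1}$ acts on $V^*$ by the
transpose of the Jordan block. A matrix is conjugate to its transpose, so $V^*\simeq V$ as braided vector spaces.
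Thus $\cB(V^*)\simeq\cB(V)$ is noetherian, and Theorem~\ref{thm:finite-lyndon} applies.
\end{proof}

\begin{remark}
Several commuting matrices need not be simultaneously conjugate to their transposes. So even over an abelian group,
this argument gives no access to $\cB(V^*)$ in general. The next Section removes the need for it.
\end{remark}

\section{Slopes and Root Vectors}\label{sec:slopes}

In this Section, $G$ is arbitrary, and $R$ is a \emph{noetherian} pre-Nichols algebra compatible with a decomposition
$V=V_1\oplus V_2$. We write $R_\nu$ for the component of bidegree $\nu\in\BN^2$, and $R_n$ for the component of total
degree $n$. All subspaces constructed below are bigraded. The \textbf{slope} of $\nu=(n_1,n_2)\neq0$ is
\[
  \slp(\nu)=\frac{n_1}{n_1+n_2}\in[0,1].
\]

\subsection{Ordered products}
\

For a rational $\mu\in[0,1]$, let $R_{>\mu}$ be the sum of all $R_\nu$ with $\nu\neq0$ and $\slp(\nu)>\mu$.
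Define $R_{\geq\mu}$, $R_{<\mu}$, $R_{\leq\mu}$, $R_{=\mu}$ in the same way. Set
\begin{equation}\label{eq:Q}
  J_\mu=R_{=\mu}\cap (R_{>\mu}R_{<\mu})\qquad\text{and}\qquad Q_\mu=(\kk\oplus R_{=\mu})/J_\mu .
\end{equation}
If a product of two bihomogeneous elements has slope $\mu$ and one factor has slope greater than $\mu$, then the
other has slope less than $\mu$, and vice versa. Hence
\begin{equation}\label{eq:J}
  J_\mu=R_{=\mu}\cap(R_{>\mu}R)=R_{=\mu}\cap(RR_{<\mu}).
\end{equation}
In particular, $Q_\mu$ is a graded algebra in $\cY$. At the two ends we have $Q_1=R(V_1)$ and $Q_0=R(V_2)$.

\begin{prop}\label{prop:slopes}
There are only finitely many $\mu$ with $Q_\mu\neq\kk$, and $h_R\leq\prod_\mu h_{Q_\mu}$.
\end{prop}

\begin{proof}
If $Q_\mu\neq\kk$, then~\eqref{eq:J} gives $R_{>\mu}R\subsetneq R_{\geq\mu}R$ and $RR_{<\mu}\subsetneq RR_{\leq\mu}$.
So an infinite decreasing sequence of such slopes yields a strictly ascending chain of right ideals, and an infinite
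increasing sequence yields a strictly ascending chain of left ideals. Both are impossible, which proves the first claim.

Choose a bigraded complement $X_\mu$ to $J_\mu$ in $R_{=\mu}$ for each $\mu$. Let $U$ be the span of all products
$x_1\cdots x_k$ with $k\geq0$, $x_i\in X_{\mu_i}$ and $\mu_1>\dots>\mu_k$. It suffices to prove that $U=R$.

For $\nu=(n_1,n_2)$ and $\nu'=(n_1',n_2')$, put $[\nu,\nu']=n_1n_2'-n_2n_1'$. This has the sign of $\slp(\nu)-\slp(\nu')$.
To a product $x_1\cdots x_k$ of elements of nonzero bidegrees $\nu_1,\dots,\nu_k$, we attach the \emph{area}
$\sum_{i<j}[\nu_i,\nu_j]$. Suppose that $R_\nu\not\subseteq U$. Among the products of bidegree $\nu$ that are not in $U$,
choose one of maximal area and, subject to this, with $k$ minimal.

If $\slp(\nu_i)\leq\slp(\nu_{i+1})$ for some $i$, then treating $x_ix_{i+1}$ as one factor lowers $k$ and does not lower
the area. So the slopes $\mu_i=\slp(\nu_i)$ strictly decrease. Now decompose each $x_i$ along
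$X_{\mu_i}\oplus J_{\mu_i}$ and expand. A term with a factor in some $J_{\mu_i}$ is a sum of products of strictly larger
area, by~\eqref{eq:Q}, so it lies in $U$. The remaining term lies in $U$ by definition. This is a contradiction.
\end{proof}

\subsection{Triangular decomposition}
\

Let $\Sigma\subseteq\BN^2\setminus\{0\}$ be such that both $\Sigma$ and its complement in $\BN^2\setminus\{0\}$ are closed
under addition. Put $R_\Sigma=\bigoplus_{\nu\in\Sigma}R_\nu$ and
\[
  K_\Sigma=\{x\in R\mid\Delta(x)\in1\otimes x+R_\Sigma\otimes R\}.
\]

\begin{lemma}\label{lem:K-sigma}
$K_\Sigma$ is a finitely generated right coideal subalgebra, $K_\Sigma^+\subseteq R_\Sigma$, and $K_\Sigma^+R=R_\Sigma R$.
\end{lemma}

\begin{proof}
If $\nu'+\nu''\in\Sigma$, then $\nu'\in\Sigma$ or $\nu''\in\Sigma$. Hence the right ideal $I=R_\Sigma R$ is a coideal.
Let $K$ be the right coideal subalgebra with $K^+R=I$ provided by Lemma~\ref{lem:correspondence}.
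By~\eqref{eq:free}, we have $K^+/(K^+)^2\simeq I/IR^+$. The right-hand side is concentrated in bidegrees from $\Sigma$,
and it is finite dimensional because $R$ is noetherian. Thus $K$ is finitely generated and $K^+\subseteq R_\Sigma$.

Since $\Delta(x)\in1\otimes x+K^+\otimes R$ for $x\in K$, we obtain $K\subseteq K_\Sigma$.
The opposite inclusion follows from $R_\Sigma\subseteq I$.
\end{proof}

For the rest of this Section, we fix an interior slope $\mu=q/(p+q)$, where $p,q$ are positive integers.
Let $R^{(k)}$ be the sum of all $R_{(n_1,n_2)}$ with $pn_1-qn_2=k$. This is a $\BZ$-grading of $R$, and
\[
  V_1\subseteq R^{(p)},\qquad V_2\subseteq R^{(-q)},\qquad R^{(0)}=\kk\oplus R_{=\mu},\qquad
  J_\mu=\sum_{k>0}R^{(k)}R^{(-k)} .
\]
Consider the following subspaces:
\begin{align*}
  K_>&=\{x\mid\Delta(x)\in1\otimes x+R^{(>0)}\otimes R\},
  & K_\geq&=\{x\mid\Delta(x)\in R^{(\geq0)}\otimes R\},\\
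  K_<&=\{x\mid\Delta(x)\in x\otimes1+R\otimes R^{(<0)}\},
  & K_\leq&=\{x\mid\Delta(x)\in R\otimes R^{(\leq0)}\}.
\end{align*}
The spaces $K_>$, $K_\geq$, $S(K_<)$, $S(K_\leq)$ are all of the form $K_\Sigma$. By Lemma~\ref{lem:K-sigma}, the first row
consists of right coideal subalgebras, the second row consists of left coideal subalgebras, and
\begin{equation}\label{eq:ideals}
  K_\geq^+R=R_{\geq\mu}R,\qquad RK_<^+=RR^{(<0)} .
\end{equation}
Moreover, $K_>$ is generated by finitely many elements of positive $\BZ$-degree, and $K_<$ by finitely many elements
of negative $\BZ$-degree. Therefore
\begin{equation}\label{eq:finite}
  K_>^{(0)}=K_<^{(0)}=\kk,\qquad \dim K_>^{(k)}<\infty,\qquad\dim K_<^{(-k)}<\infty\qquad\text{for all}\quad k>0 .
\end{equation}
In the coproduct of an element of $R^{(0)}$, the two tensor factors have opposite $\BZ$-degrees.
We may thus define a subalgebra
\[
  A=K_\geq\cap R^{(0)}=K_\leq\cap R^{(0)} .
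\]

\begin{lemma}\label{lem:commutation}
(1) We have $K_\geq=AK_>=K_>A$.

\noindent
(2) For $G$-homogeneous $a\in A_n$, $y\in K_>$ and $y'\in K_<$, we have
\begin{equation}\label{eq:commutation}
  ay\in y\,(g_y^{-1}\cdot a)+\sum_{i<n}K_>A_i\qquad\text{and}\qquad
  ay'\in(g_a\cdot y')\,a+\sum_{i<n}K_<A_i .
\end{equation}
\end{lemma}

\begin{proof}
For $x\in K_\geq$, let $\rho(x)$ be the component of $\Delta(x)$ in $R^{(0)}\otimes R$. As $K_\geq$ is a right coideal,
$\rho(x)\in A\otimes R$. No negative $\BZ$-degrees occur in the first factor of $\Delta(x)$, so $\rho$ is an algebra map.
Let $F_n$ be the space of all $x\in K_\geq$ with $\rho(x)\in\bigoplus_{i\leq n}A_i\otimes R$. Note that $F_{-1}=0$.
For $x\in F_n$, let $\rho_n(x)$ be the component of $\rho(x)$ in $A_n\otimes R$.

Since $\rho(y)=1\otimes y$ for $y\in K_>$, both $ay$ and $ya$ lie in $F_n$, and
\begin{equation}\label{eq:top}
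  \rho_n(ay)=a\otimes y,\qquad\rho_n(ya)=g_y\cdot a\otimes y .
\end{equation}
We claim that $F_n=\sum_{i\leq n}A_iK_>$. Take $x\in F_n$ and write $\rho_n(x)=\sum_sa_s\otimes y_s$ with linearly
independent $a_s$. The component of $(\Delta\otimes\id)\Delta(x)$ in $R^{(0)}_n\otimes R^{(k)}_j\otimes R$ vanishes for $k<0$,
because $x\in K_\geq$. It also vanishes for $k=0$ and $j>0$, because $x\in F_n$. By coassociativity, this means that
all $y_s\in K_>$. Then $x-\sum_sa_sy_s\in F_{n-1}$ by~\eqref{eq:top}, and the claim follows by induction on $n$.
In particular, $K_\geq=AK_>$.

Applying~\eqref{eq:top} to $a$ and to $g_y^{-1}\cdot a$, we get
\[
  ay-y\,(g_y^{-1}\cdot a)\in F_{n-1}=\sum_{i<n}A_iK_> .
\]
By induction on $n$, this gives $A_nK_>\subseteq\sum_{i\leq n}K_>A_i$ together with the first formula
in~\eqref{eq:commutation}. Hence $K_\geq=K_>A$.

For the second formula, let $\rho'(x)$ be the component of $\Delta(x)$ in $R\otimes R^{(0)}$, for $x\in K_\leq$.
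Filter $K_\leq$ by the total degree of the second factor of $\rho'(x)$. The same argument, with the two
tensor factors exchanged, shows that the $n$-th step of this filtration is $\sum_{i\leq n}K_<A_i$.
Here $\rho'(y')=y'\otimes1$, so $\rho'(ay')$ and $\rho'\big((g_a\cdot y')a\big)$ have the same top component
$g_a\cdot y'\otimes a$. Thus $ay'-(g_a\cdot y')a$ lies in the step $n-1$.
\end{proof}

\begin{prop}\label{prop:triangular}
We have $R=K_>AK_<$.
\end{prop}

\begin{proof}
By~\eqref{eq:ideals}, $R=R^{(\geq0)}+RK_<^+$. Induction on the degree gives $R=R^{(\geq0)}K_<$.
Since $R^{(\geq0)}=\kk\oplus R_{\geq\mu}$, we deduce from~\eqref{eq:ideals} that $R=K_<+K_\geq^+R$.
A second induction on the degree gives $R=K_\geq K_<$, and Lemma~\ref{lem:commutation}(1) finishes the proof.
\end{proof}

\subsection{Root vectors and their straightening}
\

Write $Q=Q_\mu$, and let $\pi\colon R^{(0)}\to Q$ be the projection. It is a morphism of graded algebras in $\cY$.
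Define
\[
  E=K_<^{(-q)}\otimes K_>^{(q)},\qquad N=\pi\big(K_<^{(-q)}K_>^{(q)}\big)\subseteq Q^+ .
\]
Both spaces are graded by the total degree. They are finite dimensional by~\eqref{eq:finite}.

\begin{lemma}\label{lem:generation}
(1) We have $\pi(A)=Q$ and $Q^+=NQ$.

\noindent
(2) Let $y'\in K_<^{(-q)}$ and $y\in K_>^{(q)}$ be homogeneous for both the total degree and the $G$-degree, with
$y'\otimes y\in E_d$. For every $G$-homogeneous $a\in Q$, we have
\begin{equation}\label{eq:normal}
  a\,\pi(y'y)\in\pi\big((g_a\cdot y')\,y\big)\,(g_y^{-1}\cdot a)+\sum_{d'>d}N_{d'}Q .
\end{equation}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:triangular} and~\eqref{eq:finite}, we have $R^{(0)}=A+J_\mu$ and
$R^{(q)}\subseteq K_>^{(q)}A+RR^{(<0)}$. The first equality gives $\pi(A)=Q$.

As $R$ is generated by $V$, we have $R_{=\mu}=V_1R^{(-p)}+V_2R^{(q)}$, and the first summand lies in $J_\mu$.
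Using~\eqref{eq:J}, we find $V_2R^{(q)}\subseteq V_2K_>^{(q)}A+J_\mu$. The elements of $V_2$ are primitive, so
$V_2\subseteq K_<^{(-q)}$. Hence $Q^+=NQ$.

For part (2), we may assume by part (1) that $a$ is the image of a $G$-homogeneous element of $A_n$.
Move this element past $y'$ and then past $y$ by means of~\eqref{eq:commutation}. By homogeneity, each error term
lies in $\big(K_<^{(-q)}K_>^{(q)}\big)_{d+n-i}\,A_i$ for some $i<n$. Applying $\pi$ gives~\eqref{eq:normal}.
\end{proof}

Formula~\eqref{eq:normal} becomes simpler in the skew group algebra $\bQ=Q\rtimes G$, where $gxg^{-1}=g\cdot x$ and $G$ is placed in
degree zero. We define the \textbf{root vectors} of slope $\mu$ as the values of the linear map
\[
  z\colon E\longrightarrow\bQ,\qquad z(y'\otimes y)=\pi(y'y)\,g_y^{-1}\qquad\text{for $G$-homogeneous } y .
\]
Note that $z(E_d)\bQ=N_d\bQ$ for all $d$. Call $e=y'\otimes y$ \emph{pure} if $y'$ and $y$ are homogeneous for both the total degree
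and the $G$-degree. For such $e$, let $\gamma_e$ be the degree-preserving automorphism $g_{y'}\otimes g_y^{-1}$ of $E$.

\begin{lemma}\label{lem:straightening}
For any pure $e\in E$ and any $f\in E_d$, we have
\begin{equation}\label{eq:straightening}
  z(e)z(f)\in z(\gamma_ef)\,z(e)+\sum_{d'>d}z(E_{d'})\bQ .
\end{equation}
\end{lemma}

\begin{proof}
By linearity, we may assume that $f=v'\otimes v$ is pure. Write $e=y'\otimes y$, and set
\[
  g=g_{y'},\qquad h=g_y,\qquad a=\pi(y'y),\qquad k=h^{-1}g_vh .
\]
Then $a$ has $G$-degree $gh$, and $h^{-1}\cdot v$ has $G$-degree $k$. Modulo $\sum_{d'>d}N_{d'}\bQ$,
formula~\eqref{eq:normal} yields
\begin{align*}
  z(e)z(f)&=a\,\pi\big((h^{-1}\cdot v')(h^{-1}\cdot v)\big)\,h^{-1}g_v^{-1}\\
  &\equiv\pi\big((g\cdot v')(h^{-1}\cdot v)\big)\,k^{-1}ak\;h^{-1}g_v^{-1}
   =z(\gamma_ef)\,ah^{-1}=z(\gamma_ef)\,z(e),
\end{align*}
where we used $kh^{-1}g_v^{-1}=h^{-1}$.
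\end{proof}

We can now bound the growth of an interior slope. Choose a basis $e_1,\dots,e_r$ of $E$ consisting of pure tensors,
with degrees $d_1\geq\dots\geq d_r>0$, and put $z_i=z(e_i)$.

\begin{theorem}\label{thm:interior}
The ordered products $z_1^{m_1}\cdots z_r^{m_r}$ span $\bQ$ as a right $\kk G$-module. Consequently,
\[
  h_{Q_\mu}\leq\prod_{i=1}^r\frac{1}{1-t^{d_i}} .
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:generation}(1), $\bQ^+=\sum_iz_i\bQ$. So the monomials $z_{i_1}\cdots z_{i_k}$ of degree $n$ span $\bQ_n$ over $\kk G$.
We first show that
\begin{equation}\label{eq:descent}
  z_iz_j\in\sum_{l<i}z_l\bQ\qquad\text{whenever}\quad i>j .
\end{equation}
If $d_j>d_i$, apply~\eqref{eq:straightening} with $e=e_i$ and $f=e_j$. It places $z_iz_j$ in $\sum_{d\geq d_j}z(E_d)\bQ$,
and all basis vectors of degree at least $d_j$ have index less than $i$.
If $d_j=d_i$, apply~\eqref{eq:straightening} with $e=e_j$ and $f=\gamma_{e_j}^{-1}e_i$. It gives
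\[
  z_iz_j\in z_j\,z(f)+\sum_{d>d_i}z(E_d)\bQ ,
\]
and again only indices less than $i$ appear on the left of the terms. This proves~\eqref{eq:descent}.

Now suppose that a monomial of degree $n$ has $i_s>i_{s+1}$ for some $s$. By~\eqref{eq:descent}, it is a right
$\kk G$-combination of monomials of degree $n$ with the same first $s-1$ indices and a smaller $s$-th index.
These are lexicographically smaller, and there are only finitely many monomials of degree $n$.
Hence the ordered monomials span $\bQ_n$ over $\kk G$.

Finally, the linear map $\bQ\to Q$, $xg\mapsto x$, is onto and is invariant under right multiplication by $G$.
So the images of the ordered monomials span $Q$ over $\kk$.
\end{proof}

\section{Gelfand-Kirillov Dimension of Noetherian Nichols Algebras}\label{sec:main}

This final Section combines Sections~\ref{sec:shuffle} and~\ref{sec:slopes}. We begin with the statement that holds over
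every group.

\begin{theorem}\label{thm:main-1}
Let $G$ be any group, and let $R$ be a noetherian pre-Nichols algebra compatible with a decomposition
$V=V_1\oplus\dots\oplus V_\theta$. There exist positive integers $d_1,\dots,d_s$ such that
\begin{equation}\label{eq:gluing}
  h_R\leq\prod_{i=1}^\theta h_{R(V_i)}\cdot\prod_{j=1}^s\frac{1}{1-t^{d_j}} .
\end{equation}
In particular, $\GK R<\infty$ if and only if $\GK R(V_i)<\infty$ for all $i$.
\end{theorem}

\begin{proof}
For $\theta=1$ there is nothing to prove. For $\theta=2$, combine Proposition~\ref{prop:slopes} with
Theorem~\ref{thm:interior}, recalling that $Q_1=R(V_1)$ and $Q_0=R(V_2)$.
For $\theta>2$, apply this to $V=V_1\oplus V'$ with $V'=V_2\oplus\dots\oplus V_\theta$, and use induction for the
noetherian algebra $R(V')$. The last assertion follows from~\eqref{eq:gluing} and $R(V_i)\subseteq R$.
\end{proof}

We may now prove the result announced in the Introduction.

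\begin{theorem}\label{thm:main-2}
Let $G$ be a nilpotent group, let $\kk$ be any field, and let $V\in\cY$.
If $\cB(V)$ is left or right noetherian, then $\GK\cB(V)<\infty$.
\end{theorem}

\begin{proof}
Since $V\simeq\cB(V)^+/(\cB(V)^+)^2$, we have $\dim V<\infty$. We argue by induction on $\dim V$, for all $G$ and $\kk$ at once.
The case $V=0$ is trivial.

Replacing $G$ by the subgroup generated by $\supp V$ does not change $\cB(V)$. A finite extension of $\kk$ preserves both the
noetherian property and the Hilbert series. So we may assume that $\supp V$ generates $G$, and that the eigenvalues
of the finitely many elements of $\supp V$ on $V$ lie in $\kk$.

If $V=V_1\oplus V_2$ with $V_1,V_2\neq0$, then $\cB(V_1)$ and $\cB(V_2)$ are noetherian. They have finite Gelfand-Kirillov
dimension by induction, and Theorem~\ref{thm:main-1} applies.

Otherwise $V$ is indecomposable, so $\supp V$ is the conjugacy class of a single element $g$.
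Then $G/[G,G]$ is generated by the image of $g$. In a nilpotent group, any subset that generates the abelianization
generates the group, so $G=\langle g\rangle$. Hence $V=V_g$, and $g$ acts by a single Jordan block because $V$ is
indecomposable. Corollary~\ref{cor:block} completes the proof.
\end{proof}

Our first consequence concerns the pointed Hopf algebras $\cB(V)\#\kk G$. Some hypothesis on $G$ is necessary here even for
$V=0$, since polycyclic groups of exponential growth have noetherian group algebras.

\begin{cor}\label{cor:bosonization}
If $G$ is nilpotent and $H=\cB(V)\#\kk G$ is left or right noetherian, then $\GK H<\infty$.
\end{cor}

\begin{proof}
The quotient $\kk G$ of $H$ is noetherian, so $G$ is generated by a finite set $T=T^{-1}$.
We have $H=\bigoplus_g g\,\cB(V)=\bigoplus_g\cB(V)\,g$. So every one-sided ideal of $\cB(V)$ is the intersection of $\cB(V)$ with
the corresponding ideal of $H$ that it generates. Thus $\cB(V)$ is noetherian, and it has polynomial growth by
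Theorem~\ref{thm:main-2}.

As $V$ is $G$-stable, a product of at most $n$ elements of $V\cup T$ lies in $\sum_{i,j\leq n}\cB(V)_i\,T^j$.
It remains to recall that finitely generated nilpotent groups have polynomial growth~\cite{W}.
\end{proof}

For diagonal braidings, the Nichols property can be weakened.

\begin{cor}\label{cor:diagonal}
Let $V=V_1\oplus\dots\oplus V_\theta$ with all $\dim V_i=1$. Every noetherian pre-Nichols algebra $R$ compatible with this
decomposition has finite Gelfand-Kirillov dimension.
\end{cor}

\begin{proof}
Each $R(V_i)$ is generated by one element, so Theorem~\ref{thm:main-1} applies.
\end{proof}

Nilpotency was used only in the last paragraph of the proof of Theorem~\ref{thm:main-2}.
The same induction therefore shows exactly what is left of~\eqref{eq:question} for Nichols algebras over other groups:

\begin{cor}\label{cor:reduction}
Let $G$ be any group, and suppose that $\cB(V)$ is noetherian with $\GK\cB(V)=\infty$.
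Then, after a finite extension of $\kk$, there exist a non-abelian subgroup $G'\subseteq G$ and an indecomposable
Yetter-Drinfeld module $V'\subseteq V$ over $G'$ such that:
\begin{itemize}
\item[(1)] $\supp V'$ is a single conjugacy class of $G'$, and it generates $G'$;
\item[(2)] $\cB(V')$ is noetherian and $\GK\cB(V')=\infty$.
\end{itemize}
\end{cor}

\begin{remark}
(1) We do not know whether a module $V'$ as in Corollary~\ref{cor:reduction} exists. We also do not know whether the
compatibility assumption in Corollary~\ref{cor:diagonal} can be dropped. For the trivial braiding, the latter question
contains the problem on enveloping algebras mentioned in the Introduction, for graded Lie algebras generated in degree one.

\noindent
(2) By Theorem~\ref{thm:main-2}, every known obstruction to finite Gelfand-Kirillov dimension of a Nichols algebra over a
nilpotent group is also an obstruction to being noetherian. For example, let $\kk$ be algebraically closed of
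characteristic zero. By~\cite{AAH}, a Jordan block of size $m\geq2$ with eigenvalue $\epsilon$ has a Nichols algebra of finite
Gelfand-Kirillov dimension only if $m=2$ and $\epsilon=\pm1$. Hence the Nichols algebras of all other such blocks are not
noetherian.
\end{remark}

\end{document}
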